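\documentclass[reqno]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Lopsided Ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a planar convex body whose boundary is infinitely differentiable and has positive curvature, and let $P(t)$ be the number of lattice points in $tB$ minus the area of $tB$.
The function $P(t)/\sqrt{t}$ is known to be unbounded below for every such body, and Ingham proved in 1940 that it is unbounded above when $B$ is the unit disc.
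We show that Ingham's theorem fails for general $B$.
In fact, every such body can be approximated in the $C^\infty$ topology by bodies that satisfy $P(t)\leq C\sqrt{t}$ for all $t\geq1$, with $C$ depending on the body.
It follows that $P(t)=\Omega_+(\sqrt{t})$ is the best estimate for positive oscillations that holds throughout this class.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^2$ be an \textit{oval}, by which we mean a compact convex set with the origin in its interior, whose boundary is $C^\infty$ and has positive curvature everywhere.
Let $N(t)$ be the number of points of $\Z^2$ in the dilate $tB$, and define the \textit{lattice discrepancy} of $B$ by
\[
P(t) = N(t) - \operatorname{area}(B)\,t^2.
\]
When $B$ is the unit disc, this is the error term in the circle problem of Gauss.
For the disc, Hardy \cite{Hardy15,Hardy16} proved in 1915 and 1916 that
\begin{equation}\label{eqnHardy}
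P(t)=\Omega_+\bigl(t^{1/2}\bigr) \quad\textrm{and}\quad P(t)=\Omega_-\bigl(t^{1/2}(\log t)^{1/4}\bigr).
\end{equation}
In 1940 Ingham \cite{Ingham1940} strengthened the first of these to
\begin{equation}\label{eqnIngham}
\limsup_{t\to\infty}\frac{P(t)}{\sqrt{t}}=\infty,
\end{equation}
and rates of growth were later supplied by Gangadharan \cite{Gang} and by Corr\'adi and K\'atai \cite{CK}.
For refinements of the second estimate in \eqref{eqnHardy}, see \cite{Hafner,Sound}.

The large negative values do not depend on any special property of the disc.
Nowak \cite{Nowak} showed in 1985 that the second estimate in \eqref{eqnHardy} holds for every oval.
The first estimate also holds for every oval, but to our knowledge it has not been improved in this generality.
The survey \cite{IKKN} describes the subject more fully.

The two signs behave differently for a simple reason.
Let $H(\xi)=\max_{x\in B}x\cdot\xi$ be the support function of $B$.
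In a sense made precise in Section~\ref{secSeries},
\begin{equation}\label{eqnSeries}
\frac{P(t)}{\sqrt{t}} \approx \sum_{n\in\Z^2\setminus\{0\}} A(n)\cos\Bigl(2\pi tH(n)-\frac{3\pi}{4}\Bigr),
\end{equation}
where $A(n)$ is positive and of size $\abs{n}^{-3/2}$.
Dirichlet's approximation theorem lets us place many of the numbers $tH(n)$ near integers, and the corresponding terms are then all negative.
To make many terms positive one turns to Kronecker's theorem, which requires linear independence among the frequencies $H(n)$.
For the disc these frequencies are square roots of integers, and enough independence is available.
For a general oval there may be none.
The same difficulty is familiar from sums of the M\"obius and Liouville functions, where the frequencies are the ordinates of the zeros of the zeta function \cite{Ingham1942}.

This leaves two questions.
\begin{itemize}
\item Does \eqref{eqnIngham} hold for every oval, or can relations among the frequencies suppress all of the large positive values?
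\item What is the true size of the positive oscillations that every oval must exhibit?
\end{itemize}
Our main result, proved in Sections~\ref{secSeries} through~\ref{secMain}, settles the first question.
We give the set of ovals the $C^\infty$ topology of their support functions on the unit circle.

\begin{thm}\label{thmMain}
There exist an oval $B$ and a constant $C$ such that
\[
P(t)\leq C\sqrt{t}\quad\textrm{for all real $t\geq1$}.
\]
Further, the ovals that admit such a constant are dense in the set of all ovals.
\end{thm}

In particular, \eqref{eqnIngham} can be destroyed by an arbitrarily small smooth perturbation of the disc.
The next statement shows that the bound in Theorem~\ref{thmMain} has the least possible order, which settles the second question, and that these ovals are exceptional.
It is standard (compare \cite{Bleher,Ingham1940}), and we include the short proof in Section~\ref{secLower}.

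\begin{thm}\label{thmLower}
Let $B$ be an oval.
\begin{enumerate}[(i)]
\item We have $\limsup_{t\to\infty}P(t)/\sqrt{t}>0$.
\item If the numbers $H(m)$, with $m$ ranging over the primitive vectors of $\Z^2$, are linearly independent over $\mathbb{Q}$, then \eqref{eqnIngham} holds.
This hypothesis is satisfied by a residual set of ovals.
\end{enumerate}
\end{thm}

The ovals of Theorem~\ref{thmMain} are constructed at random.
We sort the primitive vectors into \textit{levels}, and arrange that $H(m)$ is a multiple of $1/Q_\ell$ when $m$ has level $\ell$, where $Q_1\mid Q_2\mid\cdots$ are large integers.
The part of \eqref{eqnSeries} that comes from one level is then periodic.
We show that it is small unless a small multiple of $t$ is near a multiple of its period.
At the exceptional values of $t$, many consecutive levels fall into step, and they reproduce a truncation of \eqref{eqnSeries} near the origin.
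A sharp truncation would overshoot in the positive direction.
We therefore choose the levels according to an exponential law, so that the truncation imitates an Abel mean.
The singularities of this Abel mean all have the favorable sign.

We also need cancellation in exponential sums over $\Z^2$ for every $t$ in a long range, although a $C^\infty$ perturbation leaves very little randomness at fine scales.
For this we adapt the division into broad and narrow cases due to Bourgain and Guth \cite{BG}.

Throughout, $e(x)=e^{2\pi ix}$, the letter $n$ denotes a nonzero vector in $\Z^2$, and $m$ denotes a primitive one.
We write $z=\tau+iy$ with $\tau$ real and $y>0$.
In an exponent, $c$ is a small positive constant that may change from line to line.

\section{A series for the discrepancy}\label{secSeries}

In polar coordinates, write $H(\xi)=\abs{\xi}h(\theta)$.
A smooth periodic function $h$ arises from an oval precisely when $h>0$ and $h+h''>0$, and $h+h''$ is then the radius of curvature.
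Put
\[
A(\xi)=\frac{\sqrt{h(\theta)+h''(\theta)}}{\pi\abs{\xi}^{3/2}} \quad\textrm{and}\quad \omega=e^{-3\pi i/4}.
\]
In this section the implied constants depend on the oval.
We use the classical formula of Hlawka \cite{Hlawka} (see also \cite{Herz}),
\[
\int_B e(-x\cdot\xi)\,dx=\tfrac12\overline{\omega}A(\xi)e(-H(\xi))+\tfrac12\omega A(-\xi)e(H(-\xi))+O\bigl(\abs{\xi}^{-5/2}\bigr).
\]
Let $r_n(u)$ be $u^{3/2}$ times the real part of the error term at $\xi=un$.
For $u$ bounded away from $0$ we have $r_n(u)\ll u^{-1}\abs{n}^{-5/2}$, and trivially $r_n'(u)\ll u^{3/2}\abs{n}$.
Hence $R(u)=\sum_n r_n(u)$ satisfies
\begin{equation}\label{eqnR}
R(u)\ll u^{-1} \quad\textrm{and}\quad R(u)-R(u')\ll\bigl(u^{3/2}\abs{u-u'}\bigr)^{1/7}
\end{equation}
when $u$ and $u'$ are bounded away from $0$ and $\abs{u-u'}\leq1$.
Set
\[
F(u)=\frac{P(u)}{\sqrt{u}}-R(u),
\]
so that $F(u)\ll\sqrt{u}$ in the same range.
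If $\psi\in C_c^\infty(0,\infty)$, then $x\mapsto\int\psi(u)u^{-1/2}1_{uB}(x)\,du$ is smooth and compactly supported.
Applying Poisson summation to this function gives the precise form of \eqref{eqnSeries}:
\begin{equation}\label{eqnWeak}
\int\psi(u)F(u)\,du=\sum_n A(n)\int\psi(u)\re\bigl(\omega e(uH(n))\bigr)\,du.
\end{equation}

As in Hardy's work on the disc, we attach a generating function to these frequencies.
Define
\[
G(z)=\sum_n A(n)e(zH(n)),\quad G_0(z)=\int_{\R^2}A(\xi)e(zH(\xi))\,d\xi,\quad G_1=G-G_0.
\]
In polar coordinates we find that $G_0(z)=\kappa(-iz)^{-1/2}$ for some $\kappa>0$.
Thus $\abs{\arg G_0(z)}<\pi/4$, and so
\begin{equation}\label{eqnSign}
\re\bigl(\omega G_0(z)\bigr)<0.
\end{equation}
Each of the three functions is conjugated when $\tau$ is replaced by $-\tau$.
Each is $O(y^{-1/2})$, and has derivative $O(y^{-3/2})$.
We refer to these as the trivial bounds.

Fix $c_0\in(0,1/2)$ with $4c_0\abs{\nabla H}\leq1$ everywhere.
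We claim that
\begin{equation}\label{eqnOrigin}
G_1'(z)\ll1\quad\textrm{for $\abs{\tau}\leq c_0$}.
\end{equation}
We may assume $y\leq c_0$.
Let $\vartheta$ be a smooth function that vanishes near the origin and equals $1$ for $\abs{\xi}\geq1$.
By Poisson summation,
\[
G_1'(z)=2\pi i\sum_n\int\vartheta(\xi)A(\xi)H(\xi)e(zH(\xi)-n\cdot\xi)\,d\xi+O(1).
\]
The derivative of the phase in the direction $n/\abs{n}$ is homogeneous of degree $0$ in $\xi$, and has modulus at least $\abs{n}/2$.
Three integrations by parts in this direction show that the integral is $O(\abs{n}^{-3})$, and \eqref{eqnOrigin} follows.

For $\tau\geq c_0$ and $y\leq1$ we can recover $G$ from $F$.
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $[-c_0/2,c_0/2]$ and equal to $1$ near $0$.
Apply \eqref{eqnWeak} with $\psi(u)=\chi(u-\tau)(u-z)^{-2}$.
Removing the factor $\chi$ changes the $n$th integral on the right by $O(\abs{n}^{-2})$, by two integrations by parts, and Cauchy's formula evaluates what remains.
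Since also $\int\psi\ll1$, we obtain
\begin{equation}\label{eqnCauchy}
\omega G'(z)=\frac{1}{\pi i}\int\chi(u-\tau)\frac{F(u)-F(\tau)}{(u-z)^2}\,du+O\bigl(\sqrt{\tau}\bigr).
\end{equation}
If we use the Poisson kernel in place of $(u-z)^{-2}$, then removing $\chi$ costs only $O(y)$ in total.
Therefore
\begin{equation}\label{eqnLimit}
\lim_{y\to0^+}\re\bigl(\omega G(t+iy)\bigr)=F(t)
\end{equation}
at every $t\geq1$ where $N$ is continuous.

\section{A random oval}\label{secRandom}

Let $p_\ell$ be the least prime greater than $2^{\ell^4}$, and put
\[
Q_\ell=p_1p_2\cdots p_\ell \quad\textrm{and}\quad \eta_j=j^{-j}.
\]
Then $\log Q_\ell\ll\ell^5$.
Let $\cP_j$ be the set of primitive vectors with $2^{j-1}<\abs{m}\leq2^j$, and let $\theta_m$ be the direction of $m$.
The directions of distinct primitive vectors of length at most $2^j$ differ by at least $4^{-j}$.
Fix a smooth function $\Psi$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$.

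We start from an arbitrary oval and a large integer $j_0$, and we call the support function of this oval $H_{j_0}$.
The primitive vectors with $\abs{m}\leq2^{j_0}$ are assigned level $0$.
At each stage $j>j_0$ we obtain $H_j$ from $H_{j-1}$ in two steps.
All of the random variables $X_m$, $U_m$, and $\gamma_{J,r}$ below are independent.

The first step makes the new frequencies rational.
For each $m\in\cP_j$, let $X_m$ be exponentially distributed with mean $1$, and let $U_m$ be uniformly distributed on $[0,1]$.
The \textit{level} $\lev(m)$ is the least integer $\ell\geq j/2$ for which $2^\ell X_m\geq H_{j-1}(m)$.
Conditionally on the earlier stages,
\begin{equation}\label{eqnLaw}
\Pr\bigl(\lev(m)\leq\ell\bigr)=\exp\bigl(-2^{-\ell}H_{j-1}(m)\bigr)\quad\textrm{for $\ell\geq j/2$}.
\end{equation}
Let $v_m$ be the result of rounding $H_{j-1}(m)+\eta_jU_m$ down to a multiple of $1/Q_{\lev(m)}$.
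For each $m\in\cP_j$ we add to $H_{j-1}(\xi)$ the term
\begin{equation}\label{eqnStep1}
\bigl(v_m-H_{j-1}(m)\bigr)\frac{\abs{\xi}}{\abs{m}}\Psi\bigl(4^j(\theta-\theta_m)\bigr).
\end{equation}
Since $j_0$ is large, we have $\abs{v_m-H_{j-1}(m)}\leq\eta_j$.

The second step supplies fresh randomness without disturbing these values.
Partition the circle into $4^{j+2}$ equal arcs $J$, with midpoints $\theta_J$.
The function $\Psi(4^j(\theta-\theta_J))$ equals $1$ on $J$.
Its support contains the direction of at most one primitive vector of length at most $2^j$.
For each $J$, choose coordinates $(\xi_1,\xi_2)$ by rotating through a multiple of $\pi/2$, so that $\theta_J$ lies within $\pi/4$ of the positive $\xi_1$-axis.
We call $\xi_2/\xi_1$ the \textit{slope} of $\xi$.
Let $x_J$ be the slope of the primitive vector just mentioned if it exists, and the slope of the direction $\theta_J$ otherwise.
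For each $J$ we add the term
\begin{equation}\label{eqnStep2}
\eta_j\Psi\bigl(4^j(\theta-\theta_J)\bigr)\,\xi_1\sum_{r\geq1}\gamma_{J,r}\Bigl(\frac{\xi_2}{\xi_1}-x_J\Bigr)^r,
\end{equation}
where each $\gamma_{J,r}$ is uniformly distributed on $[0,1]$.
This defines $H_j$.

The supports of the terms added at one stage have bounded overlap.
On the unit circle, $H_j-H_{j-1}$ therefore has $C^r$ norm $O_r(4^{jr}\eta_j)$, and this is summable over $j$ for every $r$.
Thus, for every outcome, the functions $H_j$ converge in $C^\infty$ to a limit $H$, and their derivatives obey bounds that depend only on the initial oval.
If $j_0$ is large, then $H$ and every $H_j$ are support functions of ovals lying in any prescribed neighborhood of the initial one.
From now until the end of Section~\ref{secMain}, $B$ is the oval with support function $H$.

Once \eqref{eqnStep1} has been added for $m$, all later terms vanish at $m$.
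Hence
\begin{equation}\label{eqnRational}
H(m)=v_m\in Q_{\lev(m)}^{-1}\Z \quad\textrm{and}\quad \abs{H(m)-H_{j-1}(m)}\leq\eta_j
\end{equation}
for $m\in\cP_j$ and $j>j_0$.
We shall prove that $B$ almost surely satisfies the inequality in Theorem~\ref{thmMain}.

\section{Exponential sums}\label{secSums}

We begin by counting the solutions of a system of moment inequalities.

\begin{lem}\label{lemCount}
Let $0<\delta\leq1$, and let $I_1,\ldots,I_K\subset[-2,2]$ be intervals at mutual distance at least $\delta$.
Let $\abs{x_*}\leq2$, let $\lambda>0$, and let $\sigma_0,\ldots,\sigma_{2K-1}$ be real.
The number of choices of integers $q_i\geq1$ and $a_i$, with $x_i=a_i/q_i\in I_i$ for $1\leq i\leq K$, such that
\[
\biggl\lvert\sum_{i=1}^K q_i(x_i-x_*)^r-\sigma_r\biggr\rvert\leq\frac1\lambda\quad\textrm{for $0\leq r\leq2K-1$}
\]
is at most $e^{O(K^2)}\prod_{r=0}^{2K-1}(1+\delta^{-r}/\lambda)$, with an absolute implied constant.
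\end{lem}

\begin{proof}
For a polynomial $f$, let $\norm{f}_1$ be the sum of the absolute values of its coefficients in powers of $x-x_*$.
Fix one solution, and mark a second one with primes.
If $\deg f\leq2K-1$, then
\[
\biggl\lvert\sum_{i=1}^K\bigl(q_if(x_i)-q_i'f(x_i')\bigr)\biggr\rvert\leq\frac{2\norm{f}_1}{\lambda}.
\]
Let $g(x)=\prod_{i<K}(x-x_i)(x-x_i')$.
Then $\norm{g}_1\leq5^{2K}$, and on $I_K$ we have $\abs{1/g}\leq\delta^{2-2K}$ and $\abs{(1/g)'}\leq2K\delta^{1-2K}$.
First take $f$ to be $g$ times the polynomial of least degree that agrees with $1/g$ at $x_K$ and $x_K'$.
Then take $f(x)=(x-x_K)g(x)$.
These choices give
\[
\abs{q_K'-q_K}\leq e^{O(K)}\frac{\delta^{1-2K}}{\lambda} \quad\textrm{and}\quad \abs{a_K'-q_K'x_K}\leq e^{O(K)}\frac{\delta^{2-2K}}{\lambda}.
\]
So there are at most $e^{O(K)}(1+\delta^{1-2K}/\lambda)(1+\delta^{2-2K}/\lambda)$ possibilities for $(q_K',a_K')$.
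For each of these, the other pairs satisfy a system of the same kind with $K-1$ in place of $K$.
The lemma follows by induction.
\end{proof}

Put $\epsilon=10^{-4}$ and $r_0=2/\epsilon$.
For a smooth function $w$ on $\R^2\setminus\{0\}$, let $\norm{w}$ be its $C^{r_0}$ norm on the annulus $1/4\leq\abs{\xi}\leq4$.

\begin{prop}\label{propSums}
Almost surely, the following holds for all sufficiently large $j$, with $T=2^j$.
For every smooth $w$ and every real $\tau$ with $2T^{7/4}\leq\abs{\tau}\leq T/\eta_j$,
\[
\sum_{m\in\cP_j}w(m/T)e\bigl(\tau H_{j-1}(m)\bigr)\ll\norm{w}T^{3/2-\epsilon}.
\]
\end{prop}

\begin{proof}
Multiply $w$ by a fixed cutoff that is supported in $1/4<\abs{\xi}<2$ and equals $1$ for $1/2\leq\abs{\xi}\leq1$.
Expand the product in the functions $e(\nu\cdot\xi/4)$, with $\nu\in\Z^2$.
The coefficients are $O(\norm{w}(1+\abs{\nu})^{-r_0})$, so it suffices to treat $w(\xi)=e(\nu\cdot\xi/4)$ with $\abs{\nu}\leq T^\epsilon$.
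We may also assume $\tau>0$.

We use the randomness from the second step of stage $j'=\lfloor\sqrt{j}\rfloor$.
Both $4^{j'}$ and $1/\eta_{j'}$ are $T^{o(1)}$.
Let $\widetilde{H}$ be obtained from $H_{j-1}$ by replacing the first factor of \eqref{eqnStep1} at each stage $i$ with $j'<i<j$ by its unrounded value $\eta_iU_m$.
For $m\in\cP_j$ we have $\widetilde{H}(m)-H_{j-1}(m)\ll Tj2^{-j'^4/16}$.
Since $\tau\leq Tj^j$, replacing $H_{j-1}$ by $\widetilde{H}$ changes the sum by $o(1)$.
The function $\widetilde{H}$ depends on the variables $\gamma_{J,r}$ of stage $j'$ only through \eqref{eqnStep2}.

Let $J$ be an arc of stage $j'$, and use its coordinates to write $m=(q,a)$.
For an interval $I$, define
\[
S_I(\tau)=\sum_{\substack{m\in\cP_j,\ \theta_m\in J\\ a/q\in I}}e\Bigl(\frac{\nu\cdot m}{4T}+\tau\widetilde{H}(m)\Bigr).
\]
This has at most $2T^2\abs{I}$ terms if $\abs{I}\geq1/T$.
Put $D=\lceil T^\epsilon\rceil$ and $V=T^{3/2-4\epsilon}$.
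We call the intervals $[bD^{-g},(b+1)D^{-g})\subset[-2,2]$, with $b\in\Z$, the intervals of generation $g$.
Let $g_0$ be least with $D^{g_0}\geq T^{1/2+5\epsilon}$.
Then $g_0\ll1$, and $\abs{S_I(\tau)}\leq V$ for every $I$ of generation $g_0$.

Let $\tau_0=T^s$ be an integer in $[T^{7/4},T/\eta_j]$, let $2\leq g\leq g_0$, and write $D^{-g}=T^{-\beta}$.
Then $s\geq7/4$ and $0<\beta\leq0.51$.
Set
\[
k=\left\lceil\frac{1.01s}{1+\beta}\right\rceil \quad\textrm{and}\quad K=k+1,
\]
so that $3\leq K\leq3s\ll\log j$.
In particular, $e^{O(K^2)}=T^{o(1)}$.
Call $(\tau_0,g)$ \textit{broad} if, for some $J$, $\nu$, and $\tau\in[\tau_0,\tau_0+1]$, there are $K$ pairwise nonadjacent intervals $I_1,\ldots,I_K$ of generation $g$, all inside one interval of generation $g-1$, with $\abs{S_{I_i}(\tau)}>V$ for every $i$.

Suppose that no pair is broad.
Then each interval of generation $g-1$ has fewer than $2K$ subintervals of generation $g$ whose sums exceed $V$ in modulus.
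If $M_g$ is the largest value of $\abs{S_I(\tau)}$ in generation $g$, it follows that $M_{g-1}\leq DV+2KM_g$, and so $M_1\leq DVT^{o(1)}$.
Summing over the $4D$ intervals of generation $1$ and over the arcs $J$ gives the bound $T^{3/2-2\epsilon+o(1)}$, which is enough.
By the Borel--Cantelli lemma, it therefore suffices to prove that
\begin{equation}\label{eqnBroad}
\Pr\bigl((\tau_0,g)\textrm{ is broad}\bigr)\leq\tau_0^{-1}T^{-1/200}
\end{equation}
for large $j$, because $\sum\tau_0^{-1}\ll j^2$.

Fix $J$, $\nu$, and $I_1,\ldots,I_K$.
Put $L=2K+r_0$, and condition on all of the random variables except $\gamma_{J,1},\ldots,\gamma_{J,L}$.
For $\theta_m\in J$ and $x=a/q$ we can write
\begin{equation}\label{eqnLocal}
\widetilde{H}(m)=q\varphi(x)+\eta_{j'}\sum_{r=1}^L\gamma_{J,r}\,q(x-x_J)^r.
\end{equation}
Here $\varphi$ is now fixed, it has bounded $C^{r_0}$ norm, and $\varphi\geq2c_1$ for a constant $c_1>0$ that depends only on the initial oval.
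For two $K$-tuples of vectors $m_i$ and $m_i'$ occurring in the sums $S_{I_i}$, and a function $f$, let
\[
\Delta(f)=\sum_{i=1}^K\bigl(q_if(x_i)-q_i'f(x_i')\bigr),
\]
and write $\Delta_r=\Delta((x-x_J)^r)$.
Put $\lambda=\tau_0\eta_{j'}=T^{s-o(1)}$.
Let $\mathcal{N}$ be the number of pairs of tuples for which
\begin{equation}\label{eqnSystem}
\abs{\Delta(\varphi)}\leq c_1 \quad\textrm{and}\quad \abs{\Delta_r}\leq1/\lambda\quad\textrm{for $1\leq r\leq L$}.
\end{equation}

For any fixed coefficients $\alpha(m_1,\ldots,m_K)$ of modulus at most $1$, we have
\begin{equation}\label{eqnMean}
\mathbb{E}\int_{\tau_0}^{\tau_0+1}\Bigl\lvert\sum\alpha(m_1,\ldots,m_K)\,e\Bigl(\tau\sum_i\widetilde{H}(m_i)\Bigr)\Bigr\rvert^2d\tau\leq e^{O(K)}\mathcal{N}.
\end{equation}
To see this, use the variables $b_r=\tau\eta_{j'}\gamma_{J,r}$, which lie in $[0,2\lambda]$ and have density at most $1/\lambda$.
The phase is linear in $(\tau,b_1,\ldots,b_L)$.
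Majorize the range of $\tau$ by a constant multiple of a Fej\'er kernel whose Fourier transform is supported in $[-c_1,c_1]$.
Do the same for each $b_r$, with support in $[-1/\lambda,1/\lambda]$.
Expanding the square then yields \eqref{eqnMean}.

Let $\Pi(\tau)=\prod_iS_{I_i}(\tau)$.
Gallagher's inequality \cite{Gallagher} states that the maximum of $\abs{\Pi}^2$ on a unit interval is at most the integral there of $\abs{\Pi}^2+2\abs{\Pi\Pi'}$.
By \eqref{eqnLocal}, $\abs{\Pi'}$ is at most $O(KT)$ times the sum of the moduli of $L+1$ sums of the type in \eqref{eqnMean}.
Hence
\begin{equation}\label{eqnMax}
\mathbb{E}\max_{\tau_0\leq\tau\leq\tau_0+1}\abs{\Pi(\tau)}^2\leq e^{O(K)}T\mathcal{N}.
\end{equation}

We claim that \eqref{eqnSystem} forces the integer $\Delta_0$ to vanish.
The $2K$ slopes lie in an interval of length at most $T^{-\epsilon}$.
Suppose first that they are all at distance at least $T^{-\epsilon}$ from $x_J$.
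The polynomial
\[
f(x)=1-\prod_{i=1}^K\Bigl(1-\frac{x-x_J}{x_i-x_J}\Bigr)\Bigl(1-\frac{x-x_J}{x_i'-x_J}\Bigr)
\]
vanishes at $x_J$ and equals $1$ at every slope, so $\abs{\Delta_0}=\abs{\Delta(f)}\leq(2T^\epsilon)^{2K}/\lambda<1$.
Otherwise, all of the slopes are within $2T^{-\epsilon}$ of $x_J$.
Taylor's theorem then gives
\[
\Delta(\varphi)=\varphi(x_J)\Delta_0+O\bigl(1/\lambda+KT^{1-\epsilon r_0}\bigr)=\varphi(x_J)\Delta_0+o(1),
\]
and again $\abs{\Delta_0}<1$.
This proves the claim.

We may now fix the first tuple and count the second with Lemma~\ref{lemCount}.
This gives
\[
\mathcal{N}\leq T^{(2-\beta)K+o(1)}\prod_{r=0}^{2k+1}\bigl(1+T^{r\beta}/\lambda\bigr).
\]
We have $(2k-1)\beta\leq0.9s$.
For $k=2$ this follows from $s\geq7/4$, and for $k\geq3$ it follows from
\begin{equation}\label{eqnsk}
s\geq0.99(k-1)(1+\beta).
\end{equation}
So only the last two factors in the product can exceed $2$.
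There are at most $T^{\beta+(K+2)\epsilon+o(1)}$ choices of $J$, $\nu$, and $I_1,\ldots,I_K$.
Applying Markov's inequality to \eqref{eqnMax} at height $V^{2K}$, we obtain
\[
\tau_0\Pr\bigl((\tau_0,g)\textrm{ is broad}\bigr)\leq T^{\Theta+10K\epsilon+o(1)},
\]
where
\begin{align*}
\Theta&=s-k(1+\beta)+\max\bigl(0,\ (2k+1)\beta-s,\ (4k+1)\beta-2s\bigr)\\
&=\max\bigl(s-k(1+\beta),\ (k+1)\beta-k,\ (3k+1)\beta-k-s\bigr).
\end{align*}
In the last line, the first entry is at most $-s/100$, and the second is at most $0.51-0.49k$.
The third is at most $-0.18$ when $k=2$, and by \eqref{eqnsk} it is at most $2.01-0.96k$ when $k\geq3$.
Thus $\Theta\leq-K/300$ in all cases.
Since $K\geq3$, this establishes \eqref{eqnBroad}.
\end{proof}

We also need a version for the full lattice.
For any outcome satisfying Proposition~\ref{propSums}, and any fixed $M$, we have
\begin{equation}\label{eqnFull}
\sum_n w(n/T)e(\tau H(n))\ll\norm{w}T^{3/2-\epsilon}\quad\textrm{for $T\geq1$ and $T^{9/5}\leq\abs{\tau}\leq T^M$},
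\end{equation}
provided $w$ is supported in $1/2\leq\abs{\xi}\leq2$.
Indeed, we may assume that $T$ is large, and we write $n=km$ with $k\geq1$.
There are $O(T^{4/3})$ terms with $k>T^{2/3}$.
For each smaller $k$, the vector $m$ lies in one of $O(1)$ sets $\cP_j$ with $2^j\asymp T/k$.
By \eqref{eqnRational} we may replace $H(m)$ by $H_{j-1}(m)$ at negligible cost.
Proposition~\ref{propSums}, applied at $k\tau$, then bounds the sum over $m$ by $O(\norm{w}(T/k)^{3/2-\epsilon})$.
Summing over $k$ proves \eqref{eqnFull}.

\section{The generating function near the real axis}\label{secG}

In this section we fix an outcome that satisfies \eqref{eqnFull}, and the implied constants may depend on it.
Let
\[
G^*(z)=\sum_m A(m)e(zH(m))=\sum_{d\geq1}\mu(d)d^{-3/2}G(dz)
\]
be the sum over primitive vectors, and put
\[
W(z)=\sum_{k\geq1}\frac{G^*(k\tau+iy)}{k^{3/2}},\qquad W_0(z)=\frac{1}{\zeta(2)}\sum_{k\geq1}\frac{G_0(k\tau+iy)}{k^{3/2}}.
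\]
From \eqref{eqnSign} and the formula for $G_0$ we have
\begin{equation}\label{eqnW0}
\re\bigl(\omega W_0(z)\bigr)<0 \quad\textrm{and}\quad W_0(z)\ll\abs{z}^{-1/2}.
\end{equation}

\begin{prop}\label{propG}
Let $0<y\leq1$, and write $\mathcal{E}=y^c+(1+\abs{\tau})^{-c}$.
\begin{enumerate}[(i)]
\item\label{itemBloch} If $M$ is fixed and $\abs{\tau}\leq y^{-M}$, then $yG_1'(z)\ll\mathcal{E}$.
\item\label{itemOneSided} If $\abs{\tau}\leq y^{-1/10}$ and $0<y'<y$, then $\re\bigl(\omega G_1(\tau+iy')-\omega G_1(z)\bigr)$ is bounded above by a constant multiple of $\mathcal{E}$.
\item\label{itemW} If $\abs{\tau}\leq1/y$, then $W(z)=W_0(z)+G_1(z)+O(\mathcal{E})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_1\leq t_2\leq\cdots$ be the points where $N$ jumps, each listed with multiplicity.
We first show that
\begin{equation}\label{eqnJumps}
\#\{v:\abs{t_v-\tau}\leq\tau^{-0.52}\}\ll\tau^{1/2-c}\quad\textrm{for $\tau\geq c_0$}.
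\end{equation}
We may assume that $\tau$ is large.
Put $Y=\tau^{0.52}$, and fix a nonnegative $\phi\in C_c^\infty(\R)$ with $\phi\geq1$ on $[-1,1]$.
The count is at most $\int\phi(Y(u-\tau))\,dN(u)$.
After integrating by parts and using \eqref{eqnR} and \eqref{eqnWeak}, we see that this is
\[
\ll\frac{\tau}{Y}+\sqrt{\tau}\,\Bigl\lvert\sum_nA(n)\Phi(H(n)/Y)e(\tau H(n))\Bigr\rvert,
\]
where $\Phi(\sigma)=\int\phi'(x)e(\sigma x)\,dx$ is a Schwartz function with $\Phi(0)=0$.
Divide the sum into smooth dyadic blocks $\abs{n}\asymp T$.
A block with $T<\tau^{1/10}$ is $O(T^{3/2}/Y)$, and the blocks with $T>\tau^{5/9}$ are negligible.
Every other block is $O(T^{-\epsilon})$ by \eqref{eqnFull}.
This proves \eqref{eqnJumps}.

For part~(\ref{itemBloch}), by \eqref{eqnOrigin} and symmetry we may assume $\tau\geq c_0$.
Then $G_0'(z)\ll1$, so it is enough to bound $yG'(z)$.
From \eqref{eqnR} and \eqref{eqnJumps} we have
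\[
F(u)-F(\tau)\ll\tau^{-c}\bigl(1+\tau^{0.52}\abs{u-\tau}\bigr)\quad\textrm{for $\abs{u-\tau}\leq c_0/2$}.
\]
If $y\leq\tau^{-0.54}$, then \eqref{eqnCauchy} gives
\[
yG'(z)\ll\tau^{-c}\bigl(1+\tau^{0.52}y\log(2/y)\bigr)+y\sqrt{\tau}\ll\tau^{-c}.
\]
If $y>\tau^{-0.54}$, we divide the series for $yG'(z)$ into smooth dyadic blocks.
Those with $T<y^{-1/2}$ contribute $O(y^{1/4})$, and those with $T>y^{-1.01}$ contribute $O(y)$.
Every other block has $T^{9/5}\leq\tau\leq T^{2M}$, so it is $O(T^{-\epsilon})$ by \eqref{eqnFull}.
The total is $O(y^c)$.

Part~(\ref{itemOneSided}) follows from \eqref{eqnOrigin} when $\abs{\tau}\leq c_0$.
Otherwise we may again replace $G_1$ by $G$.
Suppose $\tau\geq c_0$, and let $v$ range over the indices with $\abs{t_v-\tau}\leq c_0/2$, so that $\sum_vt_v^{-1/2}\ll\sqrt{\tau}$.
For $\abs{u-\tau}\leq c_0/2$, it follows from \eqref{eqnR} that
\[
F(u)-F(\tau)=\sum_vt_v^{-1/2}\bigl(1_{u\geq t_v}-1_{\tau\geq t_v}\bigr)+O\bigl(\sqrt{\tau}\abs{u-\tau}^{1/7}\bigr).
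\]
Inserting this in \eqref{eqnCauchy}, we find for all $0<y\leq1$ that
\[
\omega G'(z)=\frac{1}{\pi i}\sum_v\frac{t_v^{-1/2}}{t_v-z}+O\bigl(\sqrt{\tau}\,y^{-6/7}\bigr).
\]
Integrating from $z$ to $z'=\tau+iy'$ produces
\[
\omega\bigl(G(z')-G(z)\bigr)=\frac{1}{\pi i}\sum_vt_v^{-1/2}\Lambda_v+O\bigl(\sqrt{\tau}\,y^{1/7}\bigr),\qquad \Lambda_v=\log\frac{t_v-z}{t_v-z'}.
\]
Here $\re\Lambda_v\geq0$ and $\abs{\im\Lambda_v}\leq\min(\pi,y/\abs{t_v-\tau})$.
By \eqref{eqnJumps}, the imaginary parts contribute $O(\tau^{-c}+y\tau^{1.02})$.
Since $\tau\leq y^{-1/10}$, we conclude that
\[
\omega\bigl(G(z')-G(z)\bigr)=-iX+O(\mathcal{E})\quad\textrm{for some $X\geq0$}.
\]
The real part of this is $O(\mathcal{E})$.
When $\tau$ is replaced by $-\tau$, the left side is conjugated and multiplied by $\omega^2=i$, so it becomes $-X+O(\mathcal{E})$.
This proves part~(\ref{itemOneSided}) for both signs of $\tau$.

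For part~(\ref{itemW}), the homogeneity of $G_0$ and M\"obius inversion give
\[
W(z)-W_0(z)-G_1(z)=\sum_{k,d\geq1}\frac{\mu(d)}{(kd)^{3/2}}\bigl(G_1(kd\tau+idy)-G_1(kd\tau+ikdy)\bigr).
\]
We bound each difference by integrating $G_1'$ vertically.
If $kd\leq y^{-1/2}$, then part~(\ref{itemBloch}) with $M=3$ shows that the difference is $O(\mathcal{E}\log k)$.
If $y^{-1/2}<kd\leq y^{-2}$, we use part~(\ref{itemBloch}) with $M=12$ below height $y^{1/4}$ and the trivial bound above it, so the difference is $O(y^{-1/8})$.
If $kd>y^{-2}$, it is trivially $O(y^{-1/2})$.
Since $\sum_{kd>x}(kd)^{-3/2}\ll x^{-1/2}\log2x$ for $x\geq1$, each of the three ranges contributes $O(\mathcal{E})$.
\end{proof}

\section{Sums over levels and the proof of Theorem~\ref{thmMain}}\label{secMain}

For real $\tau$, define
\[
Z_\ell(\tau)=\sum_{\lev(m)=\ell}A(m)e(\tau H(m)).
\]
For $\ell\geq1$, the vectors in this sum satisfy $\abs{m}\leq4^\ell$, so $Z_\ell\ll2^\ell$ and $Z_\ell'\ll2^{3\ell}$.
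By \eqref{eqnRational}, $Z_\ell$ has period $Q_\ell$.
Put $y_\ell=2^{-\ell}/2\pi$, so that $e(iy_\ell H(m))=\exp(-2^{-\ell}H(m))$.

\begin{prop}\label{propLevels}
Almost surely, for all sufficiently large $\ell$ we have
\begin{align}
\sum_{\ell'\leq\ell}Z_{\ell'}(\tau)&=G^*(\tau+iy_\ell)+O(2^{-c\ell}) &&\textrm{for $\abs{\tau}\leq2^{20\ell}$},\label{eqnAbel}\\
Z_\ell(\tau)&\ll2^{-c\ell} &&\textrm{for $2^{\ell/20}\leq\abs{\tau}\leq Q_\ell/2$}.\label{eqnMinor}
\end{align}
\end{prop}

\begin{proof}
By the bounds on derivatives, it suffices to consider $\tau\in2^{-10\ell}\Z$.
There are $e^{O(\ell^5)}$ such values with $\abs{\tau}\leq Q_\ell$.

By \eqref{eqnLaw}, the probability that some $m$ with $\abs{m}\leq2^{\ell/4}$ has level at least $\ell$ is $O(2^{-\ell/4})$.
Almost surely, this occurs for only finitely many $\ell$.
For large $\ell$, these short vectors are then absent from $Z_\ell$, and their contributions to the two sides of \eqref{eqnAbel} differ by $O(2^{-5\ell/8})$.
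The vectors with $\abs{m}>4^\ell$ occur only in $G^*$, where their contribution is negligible.
It remains to treat $m\in\cP_j$ with $\ell/4<j\leq2\ell$.

Let $A_{j-1}$ be formed from $H_{j-1}$ in the way that $A$ is formed from $H$.
Then $A(m)=A_{j-1}(m)+O(\eta_j^{1/2})$, and errors of this size contribute $O(2^{-\ell})$ in total.
We reveal the random variables in the order of the construction, and use the inequality of Azuma and Hoeffding \cite{Azuma}: a complex martingale starting at $0$, with increments bounded by constants $b_1,b_2,\ldots$, ends with modulus greater than $x$ with probability at most $4\exp(-x^2/(4\sum b_i^2))$.
In both of our applications the increments are $O(\abs{m}^{-3/2})$, so $\sum b_i^2\ll2^{-\ell/4}$.
We take $x=2^{-\ell/16}$, and the resulting probabilities are summable over all of our $\tau$ and $\ell$.

For \eqref{eqnAbel} we have $\abs{\tau}\leq2^{80j}$, so \eqref{eqnRational} also lets us replace $H(m)$ by $H_{j-1}(m)$.
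The difference of the two sides becomes
\[
\sum_{\ell/4<j\leq2\ell}\ \sum_{m\in\cP_j}A_{j-1}(m)e\bigl(\tau H_{j-1}(m)\bigr)\Bigl(1_{\lev(m)\leq\ell}-\exp\bigl(-2^{-\ell}H_{j-1}(m)\bigr)\Bigr).
\]
By \eqref{eqnLaw} this is a sum of martingale differences, and \eqref{eqnAbel} follows.

Next, suppose $2^{\ell/20}\leq\abs{\tau}\leq2^{10\ell}$, and write $y=y_\ell$.
Applying \eqref{eqnAbel} at $\ell$ and $\ell-1$ gives
\[
Z_\ell(\tau)=\sum_{d\geq1}\frac{\mu(d)}{d^{3/2}}\bigl(G(d\tau+idy)-G(d\tau+2idy)\bigr)+O(2^{-c\ell}).
\]
For $d\leq y^{-3/4}$, the difference is $O(2^{-c\ell})$ by Proposition~\ref{propG}(\ref{itemBloch}) with $M=50$, since $G_0'\ll1$ here.
The larger $d$ contribute $O(y^{1/4})$ by the trivial bound.
This proves \eqref{eqnMinor} in this range.

Last, suppose $2^{10\ell}\leq\abs{\tau}\leq Q_\ell/2$.
By the martingale inequality, we may replace each term $A_{j-1}(m)1_{\lev(m)=\ell}\,e(\tau v_m)$ by its conditional expectation, which is
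\[
A_{j-1}(m)\,\pi_\ell(m)\int_0^1e\Bigl(\frac{\tau}{Q_\ell}\floor{Q_\ell\bigl(H_{j-1}(m)+\eta_ju\bigr)}\Bigr)\,du.
\]
Here $\pi_\ell(m)$ is the conditional probability that $\lev(m)=\ell$.
By \eqref{eqnLaw}, we can write $A_{j-1}(m)\pi_\ell(m)=2^{-3j/2}w(m/2^j)$ on $\cP_j$, with $\norm{w}\ll1$.
If $\abs{\tau}\leq2^j/\eta_j$, the rounding may be ignored, at a cost of $O(\abs{\tau}/Q_\ell)$ in each term.
The integral is then $e(\tau H_{j-1}(m))$ times a bounded factor independent of $m$.
Since $\abs{\tau}\geq2^{5j}$, Proposition~\ref{propSums} shows that the sum over $\cP_j$ is $O(2^{-\epsilon j})$.
If $\abs{\tau}>2^j/\eta_j$, we note that the integral is $(Q_\ell\eta_j)^{-1}$ times a geometric sum with ratio $e(\tau/Q_\ell)$, apart from two end terms.
It is therefore $O(1/(\eta_j\abs{\tau}))=O(2^{-j})$, and the sum over $\cP_j$ is $O(2^{-j/2})$.
Summing over $j>\ell/4$ completes the proof.
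\end{proof}

We now prove Theorem~\ref{thmMain}.
Fix an outcome satisfying Propositions~\ref{propSums} and~\ref{propLevels}, and fix a large integer $\ell_0$ so that the latter applies for $\ell\geq\ell_0-1$.
The part of \eqref{eqnSeries} that comes from the multiples of the vectors of level $\ell$ is $\re(\omega E_\ell(t))$, where
\[
E_\ell(t)=\sum_{k\geq1}k^{-3/2}Z_\ell(kt).
\]
The terms with $k>2^{4\ell}$ contribute $O(2^{-\ell})$ to $E_\ell$, to $\sum_{\ell'\leq\ell}E_{\ell'}$, and to $W(\tau+iy_\ell)$.
So \eqref{eqnAbel} and Proposition~\ref{propG}(\ref{itemW}) imply that
\begin{equation}\label{eqnPartial}
\sum_{\ell'\leq\ell}E_{\ell'}(\tau)=W_0(\tau+iy_\ell)+G_1(\tau+iy_\ell)+O\bigl(2^{-c\ell}+(1+\abs{\tau})^{-c}\bigr)
\end{equation}
for $\ell\geq\ell_0-1$ and $\abs{\tau}\leq2^\ell$.
We claim that there is a constant $C_1$ such that
\begin{equation}\label{eqnClaim}
\re\Bigl(\omega\sum_{\ell\leq L}E_\ell(t)\Bigr)\leq C_1\quad\textrm{for all real $t$ and all $L$}.
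\end{equation}

The levels below $\ell_0$ contribute $O(1)$.
Fix $t$, and call a level $\ell\geq\ell_0$ \textit{resonant} if there are integers $a$ and $b$ and a real number $\tau$ with
\begin{equation}\label{eqnResonant}
bt=aQ_\ell+\tau,\qquad 1\leq b\leq2^{4\ell},\qquad \abs{\tau}\leq2^{\ell/20}.
\end{equation}
If $\ell$ is not resonant, then $E_\ell(t)\ll2^{-c\ell}$ by periodicity and \eqref{eqnMinor}.
Any two solutions of \eqref{eqnResonant} satisfy $\abs{ab'-a'b}Q_\ell=\abs{b\tau'-b'\tau}<Q_\ell$, so they have the same ratio $a/b$.
A resonant level thus has exactly one solution with $\gcd(a,b)=1$, and we call $(b,\tau)$ its \textit{type}.
For $k\leq2^{4\ell}$ with $b\nmid k$, the estimate \eqref{eqnMinor} again applies to $Z_\ell(kt)$.
For $k=bk'$ we have $Z_\ell(kt)=Z_\ell(k'\tau)$.
Hence
\begin{equation}\label{eqnType}
E_\ell(t)=b^{-3/2}E_\ell(\tau)+O(2^{-c\ell}).
\end{equation}

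Consider a type $(b,\tau)$ that occurs among the levels in $[\ell_0,L]$, and let $\ell_2$ be the last of these levels to have that type.
Let $\ell_1$ be the least integer $\ell\geq\ell_0$ for which the inequalities in \eqref{eqnResonant} hold for this $b$ and $\tau$.
If $\ell_1\leq\ell\leq\ell_2$, then every prime factor of $Q_{\ell_2}/Q_\ell$ exceeds $2^{4\ell}\geq b$.
The solution at level $\ell_2$ therefore gives a solution at level $\ell$, with $a$ replaced by $aQ_{\ell_2}/Q_\ell$, and this is still coprime to $b$.
So the levels of this type form precisely the interval $[\ell_1,\ell_2]$.
In particular, different types have different values of $\ell_1$.

We sum over this interval by applying \eqref{eqnPartial} at $\ell_2$ and at $\ell_1-1$.
The term $W_0(\tau+iy_{\ell_2})$ has the favorable sign by \eqref{eqnW0}, and the two values of $G_1$ are handled by Proposition~\ref{propG}(\ref{itemOneSided}).
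It follows that
\[
b^{-3/2}\re\Bigl(\omega\sum_{\ell=\ell_1}^{\ell_2}E_\ell(\tau)\Bigr)\leq\frac{C_2}{b^{3/2}}\Bigl(\min\bigl(2^{\ell_1/2},\abs{\tau}^{-1/2}\bigr)+(1+\abs{\tau})^{-c}+2^{-c\ell_1}\Bigr)
\]
for a constant $C_2$.
If $\ell_1=\ell_0$, the right side is $O(1)$.
If $\ell_1>\ell_0$, then either $b>2^{4(\ell_1-1)}$ or $\abs{\tau}>2^{(\ell_1-1)/20}$, and in both cases the right side is $O(2^{-c\ell_1})$.
Summing over the types and using \eqref{eqnType}, we obtain \eqref{eqnClaim}.

Now let $t\geq1$, and take $L\geq\ell_0$ with $2^L\geq t$.
Both $W_0$ and $G_0$ are $O(1)$ at $t+iy_L$.
By \eqref{eqnPartial} and \eqref{eqnClaim}, the quantity $\re(\omega G(t+iy_L))$ is therefore bounded above, uniformly in $t$ and $L$.
Letting $L\to\infty$ and using \eqref{eqnLimit} and \eqref{eqnR}, we find a constant $C$ such that $P(t)\leq C\sqrt{t}$ at every $t\geq1$ where $N$ is continuous.
Since $N$ is continuous from the right, this holds for all $t\geq1$.
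The initial oval in Section~\ref{secRandom} was arbitrary, and $B$ may be taken as close to it as we wish, so Theorem~\ref{thmMain} is proved.\qed

\section{Proof of Theorem~\ref{thmLower}}\label{secLower}

Let $B$ be any oval, and fix a nonnegative $\psi\in C_c^\infty(1,2)$ with integral $1$.
Given distinct primitive vectors $m_1,\ldots,m_k$, form the Riesz product
\[
\Xi(u)=\prod_{i=1}^k\Bigl(1+\cos\Bigl(2\pi uH(m_i)-\frac{3\pi}{4}\Bigr)\Bigr).
\]
This function is nonnegative.
It has mean value $1$ if $k=1$, or if the hypothesis of part~(ii) holds.
In either case, by \eqref{eqnR} and \eqref{eqnWeak},
\[
\limsup_{t\to\infty}\frac{P(t)}{\sqrt{t}}\geq\lim_{X\to\infty}\frac1X\int\psi(u/X)\Xi(u)F(u)\,du=\sum_nA(n)\beta_n,
\]
where $\beta_n$ is the mean value of $\Xi(u)\cos(2\pi uH(n)-3\pi/4)$.
The limit may be taken term by term because the Fourier transform of $\psi$ decays rapidly.

When $k=1$, we have $\beta_n=1/2$ if $H(n)=H(m_1)$ and $\beta_n=0$ otherwise, and this proves part~(i).
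Under the hypothesis of part~(ii), the right side equals $\frac12\sum_iA(m_i)$.
This can be made arbitrarily large, since $\sum_m\abs{m}^{-3/2}$ diverges.
Finally, each nontrivial rational relation among the numbers $H(m)$ defines a closed set of ovals.
This set has empty interior, since we may perturb $H$ near a single direction.
There are only countably many relations, so the hypothesis holds on a residual set.\qed

\vskip\baselineskip

Our construction depends on perturbations with small support, and it gives no explicit oval.
Can one write down an oval for which $P(t)/\sqrt{t}$ is bounded above?
Does \eqref{eqnIngham} hold for every oval with real analytic boundary?

\end{document}
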